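# Separating Disjoint Petri Net Languages by Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the languages that Petri nets accept by reaching a final configuration. Unlike coverability languages, they can be disjoint without being regular separable. Our first result is that disjointness still forces a simple separator: any two disjoint Petri net languages are separated by a first-order sentence whose atoms compare counts of regular events. Hence they are always separated in NC¹, although Petri net languages can be NL-hard, and every Petri net language with a Petri net complement is defined by such a sentence. Our second result is that the sentence can be computed in Ackermannian time, and that no primitive recursive function bounds its size.

## 1 Introduction

We study the languages of Petri nets, presented as vector addition systems with states (VASS). A net can accept by covering a final configuration or by reaching it. With coverability it is a well-structured transition system (WSTS). Reachability is more expressive and lies outside that theory. In this paper, *Petri net language* refers to reachability.

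A *separator* of languages $K$ and $L$ is a language that contains $K$ and misses $L$. It explains their disjointness in terms of words alone. Czerwiński, Lasota, Meyer, Muskalla, Narayan Kumar and Saivasan [7] proved that disjoint WSTS languages always have a regular separator, under a mild assumption that Keskin and Meyer [11] later removed. For coverability, then, disjointness can be explained without counters and without nondeterminism.

For reachability this fails, as $\{a^nb^n\mid n\ge 0\}$ and its complement show. Research therefore turned to deciding *which* disjoint pairs are regular separable, a problem solved in [12]. For the remaining pairs, we know of no general result that gives a separator simpler than the nets themselves. These can be complicated: their languages can be NL-hard and need not be semilinear. We show that none of this is needed.

> **Two Petri net languages are disjoint if and only if a sentence of first-order logic with counting separates them.**

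The logic, FO[#], quantifies over positions of the word. Its atoms are linear inequalities between quantities such as "the number of $a$'s between $x$ and $y$ that follow an even number of $b$'s". It cannot quantify over runs. The nets are arbitrary, with any number of counters, full nondeterminism and $\varepsilon$-transitions.

The proof decomposes the product of the nets in the style of Mayr, Kosaraju and Lambert [20, 14, 15]. Such a decomposition speaks about a *pair* of runs, whereas a word of $K$ comes with only one. We overcome this in two steps.

First, the places where a pair of runs changes its strongly connected component depend on both runs. We show that a bounded game locates them, in which each net names positions knowing only its own run. This produces the quantifiers.

Second, the decomposition progresses through linear inequalities that mix the counters of both nets. We insert a function of the word between the two halves of each inequality. This produces the atoms.

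The result bears on complementation. By [7], a coverability language whose complement is a coverability language is regular. We obtain the counterpart for reachability, with FO[#] in place of the regular languages. The counting atoms cannot be avoided, since they and their complements are Petri net languages. The result is also specific to nets: unless logarithmic space is contained in NC¹, it fails for one counter with zero tests.

**Outline.** Section 2 defines nets and the logic, and Section 3 compares them. Section 4 proves the main result. Section 5 bounds the size of separators, and Section 6 concludes. Auxiliary proofs are in the appendix.

**Related Work.** Before [12], regular separability was shown decidable for one-counter nets [6], for Parikh automata [2], and for VASS against several subclasses [9]. The size of regular separators for coverability languages was settled in [13]. Recent work treats Büchi acceptance [1] and bidirected VASS [22]. These papers keep the separators regular. We ask instead which separators suffice for all disjoint pairs.

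The closest result of that kind is Leroux's theorem that non-reachability has a Presburger inductive invariant [17]. An invariant of the product refers to counter values, which the word does not determine, so it is not a separator. Our theorem can be read as lifting Leroux's semilinear separation from vectors to words.

The closest technique is that of Keskin and Meyer [12], who also decompose two nets along one structure. We rank components by the dimension of their cycle space, following Leroux and Schmitz [19]. We also use Simon's factorization forests [24], Rackoff's bound [23], and the theorem of Colcombet and Lombardy [3] that an unambiguous automaton fits between a max-plus and a min-plus automaton.

## 2 Petri nets and first-order logic with counting

**Graphs and Nets.** Fix a finite alphabet $\Sigma$. A *graph* over a finite set $D$ of counters has finitely many states and edges, an *entry* state and an *exit* state. Each edge has a label in $\Sigma\cup\{\varepsilon\}$ and an effect in $\mathbb Z^D$. Labels and effects extend to paths, and $\Delta\pi$ denotes the effect of $\pi$. A path is *complete* if it leads from the entry to the exit.

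Viewed as a VASS, a graph accepts $u$ if some complete path labeled $u$, started with all counters zero, keeps them nonnegative and ends with all counters zero. The languages so accepted are the *Petri net languages*.

Let $G_1,G_2$ be graphs over disjoint sets of counters. The states of $G_1\times G_2$ are pairs of states. Its edges either combine two edges with the same letter, or take an $\varepsilon$-edge in one graph while the other stands still. Any two equally labeled paths interleave into a path of the product.

**Counting Functions.** A *weighted automaton* is a graph whose effects are single integers, called weights, with no constraint on their sign. It is a *counting automaton* if every word labels exactly one complete path. The map from a word to the weight of that path is a *counting function*.

Examples are constants, characteristic functions of regular languages, and the number of positions satisfying a formula of monadic second-order logic (MSO).

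**The Logic.** Variables of FO[#] range over the positions $0,\dots,|w|$ between the letters of a word $w$. The atoms are $x\le y$ and
$$h_1(x_1,y_1)+\dots+h_k(x_k,y_k)\ge 0 .$$
Here each $h_j$ is a counting function, and $h_j(x,y)$ is its value on the infix between $x$ and $y$, taken to be empty if $y\le x$. Formulas are closed under Boolean connectives and quantifiers.

For example, let $h$ count opening minus closing brackets. The Dyck language is defined by saying that $h$ is nonnegative on every prefix and zero on the whole word.

A set $X\subseteq(\Sigma^*)^m$ is *definable* if there is a formula with $m-1$ free variables that holds in $u_1\cdots u_m$, at the boundaries between the $u_e$, exactly when $(u_1,\dots,u_m)\in X$. In particular, finite unions of products of regular languages are definable. We call $X$ *separable* from $Y$ if a definable set contains $X$ and misses $Y$.

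**Lemma 1.** *Consider finitely many sets $X_i$ and $Y_j$. If each $X_i$ is separable from each $Y_j$, then $\bigcup_i X_i$ is separable from $\bigcup_j Y_j$.*

Indeed, if $S_{ij}$ are the separators, take $\bigcup_i\bigcap_j S_{ij}$.

## 3 Expressibility

The following facts show that definable languages lack the complexity of nets, and that the atoms of the logic are necessary.

**Theorem 2.**

1. *Every definable language is in NC¹.*
2. *Some Petri net language is NL-hard under NC¹ reductions.*
3. *On words $a_1^{n_1}\cdots a_k^{n_k}$, every sentence is equivalent to a Presburger formula in $n_1,\dots,n_k$ of elementary size.*
4. *For counting functions $h_e$, the language $\{u_1\$\cdots\$u_m\mid \sum_e h_e(u_e)\ge0\}$ and its complement are Petri net languages.*

By (3), the Petri net language $\{a^nb^m\mid m\le 2^n\}$ is not definable. By (4), every class that separates all disjoint Petri net languages contains the counting tests. The logic is the first-order closure of these tests. The proof is in Appendix A.

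## 4 Separability

**Main Results.**

**Theorem 3.** *Any two disjoint Petri net languages are separated by an FO[#] sentence, which can be computed from the nets.*

**Corollary 4.**

1. *If a language and its complement are Petri net languages, then it is definable in FO[#].*
2. *Any two disjoint Petri net languages are separated by a language in NC¹.*

With Theorem 2(3), we also recover the consequence of [17] that disjoint Petri net languages inside $a_1^*\cdots a_k^*$ have a semilinear separator. Appendix B shows that Corollary 4(2) fails for deterministic one-counter automata with zero tests, unless logarithmic space is contained in NC¹.

To prove Theorem 3, we generalize pairs of nets to *templates* and argue by induction on a rank.

**Templates.** Let the two nets use disjoint sets of counters $D_1$ and $D_2$, and put $D=D_1\cup D_2$. We call $s\in\{1,2\}$ a *side*. Vectors over $D_s$ are padded with zeros to vectors over $D$.

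A graph may *track* some of its counters. Each state then carries a value in $\mathbb N$ for each tracked counter, and each edge changes this value by exactly its effect.

A *segment* is a pair $(G_1,G_2)$ of graphs over $D_1$ and $D_2$. A *joint path* is a complete path of $G_1\times G_2$. Two kinds of segments are special.

- A *loop* is a segment in which the entry and exit of $G_1\times G_2$ lie in one strongly connected component, the *component* of the loop. Every joint path stays in it.
- A *step* consists of a single edge of a product. Each $G_s$ is the projection of that edge: either one edge from the entry to a different exit, or a single state. Steps track no counters.

**Definition 5.** A *template* $T$ is a sequence of segments, numbered $1,\dots,m$, with a partial function $f\colon\{0,\dots,m\}\times D\to\mathbb N$. A pair $(e,i)$ is *pinned* if $f(e,i)$ is defined. We require $f(0,i)=f(m,i)=0$ for all $i$. If segment $e$ tracks $i$, then $f(e-1,i)$ and $f(e,i)$ must be the values of $i$ in its entry and exit.

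A *run of side $s$* over $(u_1,\dots,u_m)$ is a sequence $\pi_1,\dots,\pi_m$, where $\pi_e$ is a complete path labeled $u_e$ in the side-$s$ graph of segment $e$. Started from zero, the counters in $D_s$ must stay nonnegative. After $\pi_e$, each $i\in D_s$ with $(e,i)$ pinned must have value $f(e,i)$.

Let $L_s(T)$ be the set of tuples that have a run of side $s$. We call $T$

- *empty* if $L_1(T)\cap L_2(T)=\emptyset$,
- *separable* if $L_1(T)$ is separable from $L_2(T)$,
- *looped* if all its segments are loops or steps.

The core of the proof is the following.

**Proposition 6.** *Every empty looped template is separable.*

**Subdividing a Segment.** Let $(G_1,G_2)$ be segment $e$ of $T$. A *subdivision of $T$ at $e$* is given by states $r_0,\dots,r_k$ of $G_1\times G_2$, with $k\ge1$, beginning at the entry and ending at the exit. It replaces segment $e$ by $k$ *pieces*. The $j$-th piece is one of the following:

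- a loop, obtained from $(G_1,G_2)$ by moving the entry to $r_{j-1}$ and the exit to $r_j$;
- the step given by an edge from $r_{j-1}$ to $r_j$.

At each new boundary, exactly the counters tracked by $G_1$ or $G_2$ are pinned, to their values in $r_j$. Runs of a subdivision concatenate to runs of $T$, so subdivisions of an empty template are empty.

Every joint path follows some short subdivision, but which one depends on both sides. The next lemma shows that the logic can nevertheless make the case distinction.

**Lemma 7.** *If every subdivision of $T$ at $e$ is separable, then $T$ is separable.*

*Proof.* Let $Q$ be the disjoint union of the states of $G_1$ and $G_2$. Let $\mu(u)\subseteq Q\times Q$ relate $p$ to $q$ if a path labeled $u$ leads from $p$ to $q$. Then $\mu$ is a morphism onto a finite monoid $M$. Put $H_0=\Sigma\cup\{\varepsilon\}$ and
$$H_{j+1}=H_jH_j\ \cup\ \bigcup_{\iota}\big(H_j\cap\mu^{-1}(\iota)\big)^+ ,$$
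where $\iota$ ranges over the idempotents of $M$. These languages are regular and increasing. Simon's theorem [24] says that $H_{9|M|}=\Sigma^*$.

A *partial subdivision* may also contain *open pieces*. An open piece is $(G_1,G_2)$ with entry and exit moved to arbitrary states, together with a number, its *level*. A tuple *fits* if the word of each open piece of level $j$ lies in $H_j$.

We claim that, for every partial subdivision $T'$, the fitting tuples of $L_1(T')$ are separable from those of $L_2(T')$. This proves the lemma, since $T$ is a partial subdivision with one open piece of level $9|M|$.

We use induction on the multiset of levels. Without open pieces, the claim is the hypothesis. Otherwise pick an open piece and call its word $u$.

*Level 0.* A path labeled $\varepsilon$ can be written $c_0t_1c_1\cdots t_rc_r$, with closed walks $c_k$, edges $t_k$ and $r<|Q|$. A path labeled by a letter consists of two such paths and an edge between them. The *skeleton* of the path is what remains after deleting the closed walks.

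There are finitely many skeletons, so by Lemma 1 we may fix one for each side. If their labels differ, a regular test on $u$ separates. Otherwise interleave them into a path of $G_1\times G_2$. Replace the open piece by one step for each edge of this path and one loop, with entry equal to exit, at each of its states.

Give the letter of $u$, if there is one, to its step, and give $\varepsilon$ to all other new pieces. A run with the chosen skeleton is then a run of the new template, with its closed walks placed in the loops. The induction hypothesis gives a separator, and we set its new variables to the left or right end of $u$.

*Level $j+1$.* A regular test splits off the case $u=\varepsilon$, in which the level can be lowered. Otherwise $u$ has a factorization into nonempty *blocks* from $H_j$, such that there are at most two blocks or all blocks have the same idempotent image.

Take the factorization whose set of boundaries is lexicographically least. Call its boundaries, including the ends of $u$, the *cuts*. Being a cut is an MSO property of a position in $u$. It is thus a Boolean combination of regular properties of the prefix and suffix, and expressible in FO[#].

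A *marking* is a set of cuts that includes both ends. It divides $u$ into *stretches* $v_1,\dots,v_r$. A stretch is *long* if it has at least two blocks. An *itinerary* of side $s$ for the marking is a sequence $q_0,\dots,q_r$ of states of $G_s$, from the entry of the piece to its exit, such that
$$(q_{k-1},q_k)\in\mu(v_k)\ \text{ for all } k,\qquad (q_k,q_{k-1})\in\mu(v_k)\ \text{ for all long } v_k .$$

*Claim.* Let $\pi$ be a complete path of one side labeled $u$, and fix the states $p_0,\dots,p_n$ that it visits at the cuts. There is a marking $X_\pi$ of size at most $N=2|Q|+2$ such that, for every marking containing $X_\pi$, the states of $\pi$ form an itinerary.

If there are at most two blocks, mark all cuts. Otherwise let $\iota$ be the common idempotent, which is a transitive relation. Call block $k$ *special* if $(p_k,p_{k-1})\notin\iota$. The sets $\{p_k\}\cup\iota(p_k)$ decrease with $k$, and they lose $p_{k-1}$ when block $k$ is special. So there are fewer than $|Q|$ special blocks.

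Let $X_\pi$ consist of their ends and the ends of $u$. In any marking containing $X_\pi$, a long stretch has image $\iota$ and contains no special block. Transitivity proves the claim.

Now take a marking with itineraries $\sigma_1,\sigma_2$ of the two sides. Replace the open piece by one piece per stretch, with the states given by $\sigma_1$ and $\sigma_2$. A long stretch labels paths in both directions on both sides, so its piece is a loop. The other stretches become open pieces of level $j$. The induction hypothesis gives a separator $S$ for the result, which depends only on $\sigma_1$, $\sigma_2$ and the set of long stretches.

Our separator is the following condition:

> There is a marking $X_1$ of size at most $N$ such that, for every marking $X_2$ of size at most $N$, there is an itinerary $\sigma_1$ for $X_1\cup X_2$ such that, for every itinerary $\sigma_2$ for $X_1\cup X_2$, the tuple refined by $X_1\cup X_2$ belongs to $S$.

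This is first-order. The markings are tuples of $N$ variables, and the rest is a finite case distinction on their order, on which stretches are long, and on values of $\mu$.

Suppose a fitting tuple has a run of side 1, with path $\pi$ in the open piece. Choose $X_1=X_\pi$ and read $\sigma_1$ off $\pi$. For all $X_2$ and $\sigma_2$, the refined tuple fits and has a run of side 1, so it lies in $S$.

Suppose instead it has a run of side 2, with path $\pi$. Against any $X_1$ choose $X_2=X_\pi$, and against any $\sigma_1$ read $\sigma_2$ off $\pi$. The refined tuple fits and has a run of side 2, so it is not in $S$. ∎

*Proof of Theorem 3.* The two nets form an empty template with one segment. Its subdivisions are empty and looped, hence separable by Proposition 6. Apply Lemma 7. Computability is shown in Section 5. ∎

It remains to prove Proposition 6.

**Splitting an Inequality.** The next lemma is a version for words of the theorem of Colcombet and Lombardy [3]. Appendix B gives a proof covering integer weights and $\varepsilon$-edges.

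**Lemma 8.** *Let $A_1,A_2$ be weighted automata. Suppose that $\mathrm{wt}(\pi_1)+\mathrm{wt}(\pi_2)\ge0$ whenever $\pi_1,\pi_2$ are complete paths of $A_1,A_2$ with the same label. Then one can compute a counting function $h$ such that, for all such paths, with label $u$,*
$$\mathrm{wt}(\pi_1)+h(u)\ge0\quad\text{and}\quad \mathrm{wt}(\pi_2)-h(u)\ge0 .$$

**Perfect Templates.** Consider a looped template. For segment $e$, let $b_e$ be the effect of some joint path. Let $C_e$ be the set of simple cycles in its component, with $C_e=\emptyset$ for a step.

Every joint path has effect $b_e+\sum_{c\in C_e}n_c\Delta c$ for some integers $n_c$. For a loop, this follows by closing both paths with one fixed return path. The template is *perfect* if three conditions hold.

**(A)** There are $z_0,\dots,z_m\in\mathbb Z^D$ that agree with $f$, and integers $n_{e,c}$, such that $z_e-z_{e-1}=b_e+\sum_{c\in C_e}n_{e,c}\Delta c$ for all $e$.

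**(B)** There are $y_0,\dots,y_m\in\mathbb Z^D$, zero at pinned pairs and positive at all others, and positive integers $n_{e,c}$, such that $y_e-y_{e-1}=\sum_{c\in C_e}n_{e,c}\Delta c$ for all $e$.

**(C)** Every loop $e$ has the following closed walks.

- A walk $\alpha_e$ at its entry. It strictly increases each untracked counter pinned at $e-1$, and keeps these counters nonnegative when started from their pinned values.
- A walk $\beta_e$ at its exit. It strictly decreases each untracked counter pinned at $e$, and keeps these counters nonnegative when it ends in their pinned values.

The next two lemmas are standard, after Lambert [15] and Rackoff [23]. They are proved in Appendix B.

**Lemma 9.** *A perfect template is not empty.*

**Lemma 10.** *Suppose loop $e$ has no walk $\alpha_e$ as in (C). Let $F$ be its set of untracked counters pinned at $e-1$. One can compute a number $B$, larger than their pinned values, such that no joint path has the following property: every counter in $F$, started at its pinned value, exceeds $B$ at some point and is nonnegative until then.*

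**The Induction.** The *rank of a loop* is the pair consisting of its number of untracked counters and the dimension of the span of $\{\Delta c\mid c\in C_e\}$. Pairs are compared lexicographically. Looped templates are compared first by the multiset of the ranks of their loops, and then by the number of unpinned pairs. This order is well founded.

*Proof of Proposition 6.* Let $T$ be empty and looped, and assume the statement for all smaller templates. By Lemma 7, we have:

> **(∗)** Let $T'$ be an empty template obtained from $T$ by replacing loop $e$ with another segment, and possibly pinning more pairs. Suppose that in every subdivision of $T'$ at $e$, all new loops have smaller rank than loop $e$. Then $T'$ is separable.

By Lemma 9, one of (A), (B), (C) fails.

*Condition (A) fails.* A linear system with no integer solution has no solution modulo some $N$. Let $S$ be the set of tuples that label complete paths of side 1 whose counter values, started from zero and allowed to be negative, agree with $f$ modulo $N$.

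This set is a finite union of products of regular languages, and it contains $L_1(T)$. A tuple in $S\cap L_2(T)$ would give joint paths that solve (A) modulo $N$. So $S$ separates.

*Condition (B) fails.* By Stiemke's lemma, a homogeneous rational system with no strictly positive solution has a combination of equations whose coefficients are nonnegative and not all zero. So there are $\varphi_1,\dots,\varphi_m\in\mathbb Z^D$ such that, with $\varphi_0=\varphi_{m+1}=0$ and $\lambda_e=\varphi_{e+1}-\varphi_e$,
$$\varphi_e\cdot\Delta c\ge0\ \ \text{for all } c\in C_e,\qquad \lambda_e(i)\ge0\ \ \text{for all unpinned }(e,i), \tag{1}$$
and at least one of these inequalities is strict.

In segment $e$, give an edge with effect $v$ the weight $\varphi_e\cdot v$. By (1), closed walks in a component have nonnegative weight. Hence there is $\theta\ge0$ such that all joint paths of all segments have weight at least $-\theta$.

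Let $\mathrm{Dom}_e$ be the regular language of labels of joint paths in segment $e$. Apply Lemma 8, after adding a final edge of weight $\theta$ on side 2. We obtain a counting function $h_e$ such that every complete path $\pi$ with label $u\in\mathrm{Dom}_e$ has a nonnegative *deficit*, defined as
$$\varphi_e\cdot\Delta\pi+h_e(u)\ \text{ on side 1},\qquad \varphi_e\cdot\Delta\pi-h_e(u)+\theta\ \text{ on side 2}.$$

Consider a run of side $s$ over a tuple with $u_e\in\mathrm{Dom}_e$ for all $e$. Let $\delta_e$ be its deficits, let $x_e$ be its counter values after $\pi_e$, and put $\eta=\sum_e h_e(u_e)$. Summation by parts gives $\sum_e\varphi_e\cdot\Delta\pi_e=-\sum_e\lambda_e\cdot x_e$. The pinned terms are constant. So there are constants $\kappa_1,\kappa_2$, independent of the run, with
$$\sum_e\delta_e+\sum_{(e,i)\text{ unpinned}}\lambda_e(i)\,x_e(i)=\begin{cases}\kappa_1+\eta& \text{if } s=1,\\ \kappa_2-\eta&\text{if } s=2.\end{cases}\tag{2}$$
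All summands on the left are nonnegative. With $\kappa=\max(|\kappa_1|,|\kappa_2|)$, a run of side 1 thus forces $\eta\ge-\kappa$, and a run of side 2 forces $\eta\le\kappa$.

Let $P$ be the definable set of tuples with $u_e\in\mathrm{Dom}_e$ for all $e$ and $|\eta|\le\kappa$. Outside $P$, the following condition separates: every $u_e$ labels a complete path of side 1, and either some $u_e$ labels no complete path of side 2, or $\eta>\kappa$.

It remains to separate $L_1(T)\cap P$ from $L_2(T)\cap P$. On $P$, every summand on the left of (2) is at most $2\kappa$. We distinguish which inequality of (1) is strict.

Suppose $\lambda_e(i)>0$ for an unpinned pair, with $i\in D_s$. Then runs of side $s$ over $P$ have $x_e(i)\le2\kappa$. Pinning $(e,i)$ to each of these finitely many values gives smaller empty templates. They cover $L_s(T)\cap P$ and leave the language of the other side unchanged. The induction hypothesis and Lemma 1 apply.

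Suppose instead that $\varphi_e\cdot\Delta c>0$ for some $c\in C_e$. Let $(G_1,G_2)$ be loop $e$ and let $U$ be the counting automaton of $h_e$. Let $A_s$ be the product of $G_s$, $U$ and a deterministic automaton for $\mathrm{Dom}_e$, restricted to states on accepting paths. Its weights are those of $G_s$, plus those of $U$ if $s=1$, and minus those of $U$ if $s=2$.

Accepting paths of $A_s$ have weight at least $-\theta$. Every path of $A_s$ can be completed by a short prefix and suffix, so all its paths have weight at least some constant $-\theta'$. Therefore, on an accepting path with deficit at most $2\kappa$, every prefix has weight in $[-\theta',\,2\kappa+\theta']$.

Let $G_s'$ be $A_s$ with the running weight stored in the state and confined to this interval. Add a fresh exit, reached from the accepting states by $\varepsilon$-edges. Labels, effects and tracked values are inherited from $G_s$, and all additional edges have effect zero. Let $T'$ be $T$ with loop $e$ replaced by $(G_1',G_2')$. Then
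$$L_s(T)\cap P\ \subseteq\ L_s(T')\ \subseteq\ L_s(T),$$
so $T'$ is empty and it suffices to separate it.

Take a cycle $c'$ in a new loop of a subdivision of $T'$ at $e$. It can be inserted into a joint path of $(G_1',G_2')$, so it projects to a closed walk in the component of loop $e$.

The two copies of $U$ collect the same total weight on this joint path, with or without $c'$, because they read the same word. Hence they collect the same weight $\omega$ on $c'$. The stored weights return to their values along $c'$. So the side-1 part of $c'$ contributes $-\omega$ to $\varphi_e\cdot\Delta c'$, and the side-2 part contributes $\omega$. Thus $\varphi_e\cdot\Delta c'=0$.

The cycle effects of each new loop therefore span a subspace of the old span that omits $\Delta c$. The tracked counters are unchanged, so (∗) applies.

*Condition (C) fails.* Suppose some $\alpha_e$ is missing. The case of $\beta_e$ is the same with time reversed. Take $F$ and $B$ from Lemma 10.

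Call a complete path of side $s$ in loop $e$ *high* if every counter in $F\cap D_s$, started at its pinned value, exceeds $B$ and is nonnegative until then. The labels of high paths form a regular language $R_s$, since a counter need only be stored until it exceeds $B$. By Lemma 10, $R_1\cap R_2=\emptyset$.

If the path of a run in loop $e$ is not high, then some $i\in F\cap D_s$ stays in $[0,B]$ along it, ending with some value $v$. Let $T_{i,v}$ arise from $T$ by storing $i$ in the states of the side-$s$ graph, confined to $[0,B]$, and pinning $(e,i)$ to $v$. We omit values $v$ that contradict an existing pin.

Each $T_{i,v}$ is empty and tracks one more counter in segment $e$, so it is separable by (∗). Its language on the other side is that of $T$.

Now $L_s(T)$ is the union of its part with $u_e\in R_s$ and the sets $L_s(T_{i,v})$ with $i\in F\cap D_s$. The first parts of the two sides are separated by the test $u_e\in R_1$. Every other pair of parts is separated through some $T_{i,v}$. Lemma 1 concludes the proof. ∎

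## 5 Separator Size

The size of a sentence includes its counting automata. All numbers are written in binary.

**Theorem 11.** *The separator of Theorem 3 can be computed in Ackermannian time, and in primitive recursive time for a fixed number of counters.*

**Theorem 12.** *No primitive recursive function of the size of the nets bounds the size of a smallest separating sentence.*

**An Upper Bound.** The proof in Section 4 is a recursive algorithm. Conditions (A) and (B) are questions of linear algebra, and (C) is a coverability question. The modulus $N$, the vectors $\varphi_e$, the automata from Lemma 8 and the bound $B$ are all computable in elementary time.

The proof of Lemma 7 consults only subdivisions with $O(|Q|)^{9|M|+1}$ pieces, where $|M|\le2^{|Q|^2}$. Its automata for cuts also have elementary size. So each call works in elementary time and makes elementarily many recursive calls, on templates of elementary size.

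Let $d=|D|$. Assign to a looped template the ordinal given by the natural sum of $\omega^{1+k(d+1)+l}$ over its loops of rank $(k,l)$, plus the number of unpinned pairs. This ordinal is below $\omega^{(d+1)^2+1}$ and decreases with every call. Its coefficients are bounded by the size of the template.

The length function theorem [10] bounds such elementarily controlled descending sequences by a function of level $O(d^2)$ in the fast-growing hierarchy. This bounds the depth of the recursion, and hence the sizes of all templates and the total running time. Theorem 11 follows.

**A Lower Bound.** We use the constructions behind the Ackermann-hardness of reachability [8, 18], in the form given by Lasota [16]. For each $k$, they yield a VASS of size polynomial in $k$ that computes an Ackermannian number $B_k$ exactly. That is, some run ends with designated counters equal to zero, and every such run leaves $B_k$ in a distinguished counter.

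Label this computation by $\varepsilon$, discard the remaining counters, and compare the distinguished counter with the input. We obtain nets of polynomial size for $\{a^n\mid n\le B_k\}$ and $\{a^n\mid n>B_k\}$.

By Theorem 2(3), a separating sentence translates into a Presburger formula of elementary size that defines $\{0,\dots,B_k\}$. Quantifier elimination is elementary [21], so $B_k$ is bounded by an elementary function of the size of the sentence. This proves Theorem 12.

## 6 Conclusion

We have shown that disjointness of Petri net reachability languages is always witnessed by a first-order sentence with counting. The proof turns a decomposition of the product net into a statement about words. Changes of component become quantifiers, and linear inequalities become counting tests.

The separators are easy to evaluate, but they lack one advantage of regular languages: satisfiability of FO[#] is undecidable, since the logic describes computations of counter machines. We do not know whether a separator can always be chosen so that both it and its complement are Petri net languages. Nor do we know whether the number of quantifier alternations can be bounded independently of the nets.

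A further question is whether the theorem survives when one of the two nets is replaced by a pushdown automaton.

## A Details for Section 3

*Proof of Theorem 2.* (1) In a counting automaton, the edge reading a given letter of the input is the only edge with that label whose source is reached by the prefix and whose target accepts the suffix. These edges determine the $\varepsilon$-edges between them. So a counting function is a sum of linearly many bounded integers, each determined by regular properties of prefixes and suffixes. Regular languages and iterated addition are in NC¹, and each quantifier adds logarithmic depth.

(2) We reduce from reachability of $N$ from $1$ in a graph on $\{1,\dots,N\}$ whose edges increase the vertex number. The net has two counters, incremented by $a,b$ and decremented by $c,d$ respectively.

The word starts with $ab^{N-1}$. For each pair $i<j$, in lexicographic order, it contains the block $\#c^id^{N-i}a^jb^{N-j}$, with $j$ replaced by $i$ if $(i,j)$ is not an edge. It ends with $\$c^N$.

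The net may ignore any $\#$-block as a whole. Between blocks the counters sum to $N$, so a block can be executed only from $(i,N-i)$. Hence the word is accepted exactly if $N$ is reachable.

(3) Positions are numbers, and the exponents of an infix are Presburger-definable from its endpoints. By Parikh's theorem [5], the value of a counting function is Presburger-definable from these exponents, by a formula of elementary size.

(4) A net simulates the counting automata, adds up positive and negative weights in two counters, and compares them at the end. Words with a wrong number of $\$$ form a regular language. ∎

## B Details for Section 4

*Proof of Lemma 8.* Consider states $p,q$ of $A_1,A_2$ that are reached by equally labeled paths and have equally labeled paths to the exits. Let $g(p,q)$ be the least total weight of such a pair of paths to the exits. It is finite by hypothesis. Let $C$ bound all $|g(p,q)|$.

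Put $h(u)=0$ unless $u=a_1\cdots a_n$ labels complete paths in both automata. In that case, let $P_k^s$ be the set of states of $A_s$ that are reached by $a_1\cdots a_k$ and accept the remaining suffix. We construct functions $\alpha_k\colon P_k^1\to[0,2C]$ and $\beta_k\colon P^2_k\to[-C,C]$, and integers $t_k$, with two properties.

(i) $\alpha_k(p)+\beta_k(q)+g(p,q)\ge0$ for all $p\in P^1_k$ and $q\in P_k^2$.

(ii) Paths from the entries to $p$ and $q$ labeled $a_1\cdots a_k$ have weights at least $\alpha_k(p)-t_k$ and $\beta_k(q)+t_k$, respectively.

For $k>0$, let $\alpha'(p)$ be the minimum of $\alpha_{k-1}(p')+\mathrm{wt}(\pi)$ over $p'\in P^1_{k-1}$ and paths $\pi$ from $p'$ to $p$ labeled $a_k$. Define $\beta'$ likewise. For $k=0$, use the least weights of $\varepsilon$-paths from the entries, and put $t_{-1}=0$.

Property (i) holds for $\alpha',\beta'$, by the definition of $g$ and by (i) at $k-1$, or by the hypothesis if $k=0$. The same inequality shows that the minima are finite. With $r=\min\alpha'$, set
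$$t_k=t_{k-1}-r,\qquad \alpha_k=\min(\alpha'-r,\,2C),\qquad \beta_k=\min(\beta'+r,\,C).$$
Applying (i) at a state where $\alpha'$ equals $r$ gives $\beta_k\ge-C$. Truncation preserves (i), because $2C+\beta_k+g\ge0$ and $\alpha_k+C+g\ge0$. It preserves (ii), because it only lowers values.

Let $p,q$ be the exits. Then $g(p,q)\le0$, so $\alpha_n(p)+\beta_n(q)\ge0$. By (ii), the value $h(u)=t_n-\alpha_n(p)$ satisfies both required inequalities.

Finally, $h$ is a counting function. An automaton guesses, at each position, the sets of states that accept the remaining suffix. Exactly one sequence of guesses is consistent. From it, the automaton deterministically computes $P_k^s$, $\alpha_k$ and $\beta_k$, which range over finite sets, and outputs the increments $t_k-t_{k-1}$ and the final correction $-\alpha_n(p)$. ∎

*Proof of Lemma 9.* Decompose each $\alpha_e$ and $\beta_e$ into simple cycles. Multiply the solution of (B) by a large constant, so that two things hold in every loop $e$.

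- Each $n_{e,c}$ exceeds the number of occurrences of $c$ in $\alpha_e$ and $\beta_e$ together.
- The vectors $y_{e-1}+\Delta\alpha_e$ and $y_e-\Delta\beta_e$ are positive on all untracked counters. For pinned counters this is (C).

The remaining multiplicities use every edge of the component. By Euler's theorem, they are realized by a closed walk $\gamma_e$ at the entry. Thus $\Delta\alpha_e+\Delta\gamma_e+\Delta\beta_e=y_e-y_{e-1}$.

Adding a multiple of this solution to the solution of (A) makes all its coefficients $n_{e,c}$ positive and preserves the pins. So $z_e-z_{e-1}$ is the effect of a joint path $\rho_e$.

In loop $e$, take the joint path $\alpha_e^N\gamma_e^N\rho_e\beta_e^N$. In a step, take its edge. Segment $e$ then leads from $z_{e-1}+Ny_{e-1}$ to $z_e+Ny_e$. These values respect the pins and are nonnegative for large $N$. It remains to check nonnegativity inside loops.

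Tracked counters equal the values in the states. An untracked counter pinned at $e-1$ is nonnegative during $\alpha_e^N$ by (C), and symmetrically for $\beta_e^N$.

In all other cases, the counter is within a constant of $N$ times a convex combination of two consecutive entries in the list
$$y_{e-1},\quad y_{e-1}+\Delta\alpha_e,\quad y_e-\Delta\beta_e,\quad y_e ,$$
both of which are at least $1$ on that counter. So it is nonnegative for large $N$. Projecting the joint paths gives runs of both sides over one tuple. ∎

*Proof of Lemma 10.* We work in the component. Let it have $k$ states, and let $\Lambda$ bound the absolute values of all edge effects. Let $\tau$ exceed the pinned values on $F$ by more than $k\Lambda$.

For $J\subseteq F$, call a state with values in $\mathbb N^J$ *$J$-good* if some path from it keeps $J$ nonnegative and ends with all counters of $J$ at least $\tau$. By Rackoff's theorem [23], one can compute $\ell$ such that every $J$-good configuration, for every $J$, has such a path of length at most $\ell$. Put $B=\tau+\ell\Lambda$.

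Suppose a joint path has the property in the lemma. At its $j$-th point, let $J_j$ be the set of counters in $F$ that have not exceeded $B$ at an earlier point. We show by backward induction that the $j$-th configuration is $J_j$-good.

At the last point, all counters in $J_j$ exceed $B$, so the empty path works. At an earlier point, the configuration is $J_{j+1}$-good, by following the next edge and using the induction hypothesis. Take a witnessing path of length at most $\ell$. The counters in $J_j\setminus J_{j+1}$ exceed $B$, so they stay at least $\tau$ along it.

Hence the initial configuration is $F$-good. Following its witnessing path and returning to the entry in fewer than $k$ edges gives a walk $\alpha_e$ as in (C), a contradiction. ∎

**One Counter with Zero Tests.** Given $g\colon\{1,\dots,N\}\to\{1,\dots,N\}$, deciding whether $g^N(1)=N$ is hard for logarithmic space under NC¹ reductions [4]. Encode the instance as
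$$a\,\big(c\,a^{g(1)}\cdots c\,a^{g(N)}\,\#\big)^N\,\$\,c^N .$$

A deterministic automaton keeps the current value in its counter and decrements it on each $c$. On reaching zero, it counts the following $a$'s and then skips to $\#$. After $\$$, it checks that the counter equals the number of $c$'s.

This language and its complement are deterministic one-counter languages, and their only separator is the language itself. A separator in NC¹ would therefore place logarithmic space inside NC¹.
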